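\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bm}{\overline m}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp neck analysis for approximate biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sequences of approximate (extrinsic or intrinsic) biharmonic maps from a four-dimensional ball to an arbitrary closed manifold, and we find the optimal integrability of the bi-tension fields that excludes necks. It depends on the number $n$ of bubbles. A bound in $L\log^qL$ excludes necks if and only if $q>q_n$, and it implies the energy identity if and only if $q>q_n/2$, where $q_1,q_2,q_3,\ldots$ is the sequence $2,3,6,9,18,27,\ldots$. In particular, a bound in $L^p$ with $p>1$ is always sufficient.
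\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the necks that may form when a sequence of approximate biharmonic maps blows up in dimension four.

Let $N$ be a closed submanifold of $\Real^K$. For maps $u$ from $\Omega\subset\Real^4$ to $N$ there are three standard second order functionals,
\begin{equation*}
\frac12\int_\Omega\abs{\triangle u}^2dx,\qquad \frac12\int_\Omega\abs{(\triangle u)^\top}^2dx,\qquad \frac12\int_\Omega\abs{\nabla^udu}^2dx .
\end{equation*}
Following \cite{LY}, we call their critical points extrinsic, intrinsic Laplace and intrinsic Hessian biharmonic maps. We fix any one of the three and denote its $L^2$ gradient, the \emph{bi-tension field}, by $\tau(u)$. By the energy of $u$ we mean
\begin{equation*}
\cE(u;\Omega)=\int_\Omega\abs{\nabla^2u}^2+\abs{\nabla u}^4dx .
\end{equation*}

A sequence with bounded energy and controlled bi-tension fields splits into a weak limit and finitely many bubbles, which are joined by necks. One asks whether the necks lose their energy in the limit (the energy identity) and whether their images shrink to points (no neck). When $\tau=0$, the energy identity is due to Hornung and Moser \cite{HM}, Wang and Zheng \cite{WZ}, and Laurain and Rivi\`ere \cite{LR}. The no neck theorem is the main result of Liu and Yin \cite{LY}, and it goes back to Parker \cite{Parker} and Qing and Tian \cite{QT} for harmonic maps. It has been extended to polyharmonic maps \cite{AY} and to curved domains \cite{CZ}, and a refinement in Lorentz spaces is given in \cite{Mi}.

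For $\tau\ne0$ and a general target, the strongest results that we know of are the energy identity for $\tau$ bounded in $L^p$, $p>1$ \cite{LR}, and the no neck theorem for extrinsic maps with $\tau$ bounded in $L^p$, $p\ge\frac43$ \cite[Theorem 2.1]{LY2}. If the target is a round sphere, Breiner and Lamm \cite{BL} proved the energy identity for $\tau$ bounded in $L\log L$, and no neck if in addition the $L\log L$ norm does not concentrate. For harmonic maps from surfaces to general targets, both properties hold with tension fields bounded in $L^p$, $p>1$, by Wang, Wei and Zhang \cite{WWZ}, and the energy identity fails for $p=1$ \cite{Parker}.

Here we determine the exact borderline for general targets. Consider smooth maps $u_i:B_1\to N$ such that
\begin{equation}\label{eqn:setting}
\sup_i\cE(u_i;B_1)<\infty,\qquad u_i\to u_\infty\ \text{ in }W^{2,2}_{loc}(B_1\setminus\{0\}).
\end{equation}
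A \emph{scale} is a sequence $(x_i,\lambda_i)$ with $x_i\to0$ and $0<\lambda_i\to0$. Two scales are \emph{equivalent} if $\lambda_i/\lambda_i'+\lambda_i'/\lambda_i+\abs{x_i-x_i'}/\lambda_i$ is bounded, and \emph{separated} if it tends to infinity. We say that $u_i$ \emph{has $n$ bubbles} if there are pairwise separated scales $(x_i^j,\lambda_i^j)$, $1\le j\le n$, such that each $u_i(x_i^j+\lambda_i^jx)$ has a nonconstant weak limit in $W^{2,2}_{loc}(\Real^4)$, while along any subsequence a scale separated from all of these gives only constant limits. Put
\begin{equation*}
\varrho_i(x)=\min_j\big(\abs{x-x_i^j}+\lambda_i^j\big).
\end{equation*}
The neck region is
\begin{equation*}
\cN_i(R)=B_{1/R}\setminus\bigcup_{j=1}^n\big\{x\in B_{R\lambda_i^j}(x_i^j):\ \varrho_i(x)\ge\lambda_i^j/R\big\}.
\end{equation*}
For $n=1$ this is the usual annulus $B_{1/R}\setminus B_{R\lambda_i}(x_i)$. The energy identity and the no neck property are the statements
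\begin{gather}
\lim_{R\to\infty}\limsup_{i\to\infty}\cE(u_i;\cN_i(R))=0,\label{eqn:ei}\\
\lim_{R\to\infty}\limsup_{i\to\infty}\ \sup\big\{\osc_Du_i:\ D\text{ is a component of }\cN_i(R)\big\}=0.\label{eqn:noneck}
\end{gather}

We measure the concentration of a function by $M_f(s)=\sup_{\abs E\le s}\int_E\abs f$, and we consider the condition
\begin{equation}\tag{$C_q$}
\lim_{s\to0}\ \Big(\log\frac1s\Big)^q\sup_iM_{\tau(u_i)}(s)=0 .
\end{equation}
Finally, define
\begin{equation*}
q_{2k}=3^k,\qquad q_{2k+1}=2\cdot3^k .
\end{equation*}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $u_i$ satisfy (\ref{eqn:setting}) and have $n\ge1$ bubbles.

(a) If $(C_q)$ holds with $q=q_n/2$, then the energy identity (\ref{eqn:ei}) holds.

(b) If $(C_q)$ holds with $q=q_n$, then there is no neck, that is, (\ref{eqn:noneck}) holds.
\end{thm}

Theorem 1.1 of \cite{LY} is the case $\tau(u_i)=0$. Our second theorem says that neither hypothesis can be replaced by any weaker bound on $M_{\tau(u_i)}$. This holds for every $n$ and for each of the three functionals.

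\begin{thm}\label{thm:sharp}
Let $n\ge1$ and $q\in\{q_n/2,q_n\}$. Let $\mu:(0,\infty)\to(0,\infty)$ be concave and nondecreasing with $\limsup_{s\to0}\mu(s)(\log\frac1s)^q>0$. Then there are a closed manifold $N$ and a sequence $u_i$, satisfying (\ref{eqn:setting}) and having $n$ bubbles, such that
\begin{equation}\label{eqn:orlicz}
\sup_i\int_{B_1}\abs{\tau(u_i)}\log^q(2+\abs{\tau(u_i)})\,dx<\infty
\end{equation}
and $M_{\tau(u_i)}\le\mu$ for all $i$, and such that (\ref{eqn:ei}) fails if $q=q_n/2$, while (\ref{eqn:noneck}) fails if $q=q_n$.
\end{thm}

By splitting $\tau(u_i)$ at the level $s^{-1/2}$, one sees that (\ref{eqn:orlicz}) implies $(C_{q'})$ for all $q'<q$. Hence we obtain

\begin{cor}
For sequences with $n$ bubbles and arbitrary closed targets, a bound on $\tau(u_i)$ in $L\log^qL$ implies the energy identity if and only if $q>q_n/2$, and it excludes necks if and only if $q>q_n$. A bound in $L^p$ for some $p>1$ implies both properties for every $n$.
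\end{cor}

\begin{rem}
Thus the results of \cite{BL} do not extend to general targets, even with one bubble. Moreover, no single power of the logarithm works for all $n$, so the customary reduction to one bubble is not available here. The targets in Theorem \ref{thm:sharp} are smooth. We make no claim about analytic ones.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} also holds for $u_i\in W^{4,p}(B_1,N)$, $p>1$. Indeed, such a map is a limit in $W^{4,p}$ of smooth maps into $N$, and the bi-tension fields then converge in $L^p$.
\end{rem}

Like earlier proofs, ours rests on a Pohozaev identity, a method introduced into neck analysis by Lin and Wang \cite{LW}. That a neck is governed by the defect in this identity is familiar from $\alpha$-harmonic maps \cite{LiW}. There are two difficulties. First, the identity involves $\tau(u)\cdot\nabla u$, which is not controlled under our hypotheses. We split off from $u$ a rough part, whose size is the $L^1$ norm of $\tau(u)$, and apply the identity to the remainder. Second, a bubble away from the center contributes through the flux of translations, and this flux may lose a cube root each time it crosses a neck. The same loss appears, as an upper bound, in the estimate of the Hopf differential in \cite[Section 4]{WWZ}. We count exactly how often it can occur, and we construct two towers of bubbles in which it does occur that often.

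In Section \ref{sec:pre} we state the splitting and set up the bubble tree. Section \ref{sec:neck} treats a single neck, and Section \ref{sec:tree} proves Theorem \ref{thm:main}. Theorem \ref{thm:sharp} is proved for extrinsic maps in Section \ref{sec:ex} and for intrinsic maps in Section \ref{sec:intrinsic}. The proof of the local splitting is in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{the equation}
Let $P(y)$ be the projection onto $T_yN$ and $B$ the second fundamental form. Up to a null Lagrangian, each functional is
\begin{equation*}
\int\tfrac12\abs{\triangle u}^2+Q(u,\nabla u)\,dx,
\end{equation*}
where $Q$ is $0$, $-\frac12\abs{\sum_kB(\partial_ku,\partial_ku)}^2$ or $-\frac12\sum_{k,l}\abs{B(\partial_ku,\partial_lu)}^2$. We extend $Q(y,\xi)$ to a homogeneous quartic polynomial in $\xi$ with coefficients in $C_c^\infty(\Real^K)$. For $\Real^K$-valued $v$ put
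\begin{equation*}
\cL(v)=\triangle^2v-\partial_k\big(Q_{\xi_k}(v,\nabla v)\big)+Q_y(v,\nabla v).
\end{equation*}
Then $\tau(u)=P(u)\cL(u)$. Differentiating $(I-P(u))\nabla u=0$ three times gives
\begin{equation}\label{eqn:growth}
\abs{\triangle^2u}\le\abs{\tau(u)}+C\cG(u),\qquad \cG(u)=\abs{\nabla u}\abs{\nabla^3u}+\abs{\nabla^2u}^2+\abs{\nabla u}^4 .
\end{equation}
For $v\in W^{4,5/3}$ and a smooth vector field $Y$ with compact support, integration by parts gives
\begin{equation}\label{eqn:noether}
\begin{split}
\int\cL(v)\cdot\partial_Yv=\int&\ \triangle v\cdot\big(\triangle Y^k\partial_kv+2\partial_jY^k\partial_j\partial_kv\big)-\tfrac12\abs{\triangle v}^2\dv Y\\
&+\partial_jY^kQ_{\xi_j}\cdot\partial_kv-Q\dv Y .
\end{split}
\end{equation}
The integrand on the right vanishes wherever $Y$ is locally constant or $Y=x$. We write $\Gamma=-\frac1{8\pi^2}\log\abs x$ for the fundamental solution of $\triangle^2$.

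The next result replaces the $\varepsilon$-regularity theorem. It is proved in the Appendix.

\begin{thm}\label{thm:split}
There is $\varepsilon_0>0$ with the following property. Let $\gamma\in\{1,2\}$, and let $u\in C^\infty(\overline{B_4},N)$ satisfy $\cE(u;B_4)\le\varepsilon_0$ and
\begin{equation*}
M_{\tau(u)}(s)\le\varepsilon_0\big(1+\log^+\tfrac1s\big)^{-\gamma}\quad\text{for all }s>0.
\end{equation*}
Put $m=\norm{\tau(u)}_{L^1(B_4)}$ and $a=\norm{\nabla u}_{L^1(B_4)}+m$. Then $u=v+z$ on $B_2$, where
\begin{gather}
\norm{\nabla v}_{W^{3,5/3}}\le Ca,\qquad\norm{\triangle^2u}_{L^1}\le C(m+a^2),\label{eqn:v}\\
\norm z_{W^{3,5/4}}+\norm{\triangle^2z}_{L^1}+\norm{\nabla^2z}_{L^2}^2+\norm{\nabla z}_{L^4}^4\le Cm .\label{eqn:z}
\end{gather}
If $\gamma=2$, then also $\norm z_{L^\infty}\le C\sqrt m$.
\end{thm}

By the Sobolev embedding,
\begin{equation}\label{eqn:sob}
\norm{\nabla v}_{L^\infty}+\norm{\nabla^2v}_{L^{10}}+\norm{\nabla u}_{W^{2,5/4}}\le Ca,\qquad\norm z_{W^{1,10/3}}\le Cm .
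\end{equation}
In particular, a sequence satisfying the hypotheses with $m\to0$ is precompact in $W^{2,2}(B_2)$.

\subsection{the splitting of the sequence}
From here to the end of Section \ref{sec:tree}, $u_i$ is as in Theorem \ref{thm:main}. We take $\gamma=1$, $q=q_n/2$ in case (a), and $\gamma=2$, $q=q_n$ in case (b). Thus $q\ge\gamma$. The quantities in (\ref{eqn:ei}) and (\ref{eqn:noneck}) are monotone in $R$, so we are free to pass to subsequences. We drop the index $i$, which is always large. Constants may depend on the sequence but not on $i$.

Put $\mu(s)=\min\{s,1\}+\sup_iM_{\tau(u_i)}(s)$, which is bounded, and
\begin{equation*}
\bm(t)=\sup_{t'\ge t}e^{-(t'-t)/2}\mu(e^{4t'}).
\end{equation*}
Then $\bm$ is positive and nondecreasing, $\bm(s)\le e^{\abs{s-t}/2}\bm(t)$, and $\abs t^q\bm(t)\to0$ as $t\to-\infty$. The $L^1$ norm of $\tau(u)$ on a ball of radius $O(e^t)$ is $O(\bm(t))$.

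\begin{lem}\label{lem:small}
There is $c_0\in(0,\frac1{100})$ such that for every $y\in B_{1/2}$ the map $u(y+c_0\varrho(y)\,\cdot)$ satisfies the hypotheses of Theorem \ref{thm:split}.
\end{lem}

\begin{proof}
By $(C_q)$, the hypothesis on $\tau$ holds for all rescalings by a sufficiently small factor. Let $c_i\le\frac1{100}$ be maximal such that $\cE(u_i;B_{4c_i\varrho(y)}(y))\le\varepsilon_0$ for all $y\in\overline{B_{1/2}}$. Suppose that $c_i\to0$ along a subsequence. Equality holds at some $y_i$, and $y_i\to0$ by (\ref{eqn:setting}). Put $r_i=c_i\varrho(y_i)$. Since $\varrho$ is $1$-Lipschitz, the maps $u_i(y_i+r_i\,\cdot)$ eventually have energy at most $\varepsilon_0$ on all balls of radius $2$ in any given compact set. By Theorem \ref{thm:split} they subconverge strongly, and the limit has energy $\varepsilon_0$ on $B_4$. But $r_i/\varrho(y_i)\to0$, so $(y_i,r_i)$ is separated from all $n$ bubbles. This is a contradiction.
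\end{proof}

\begin{lem}\label{lem:global}
There is a splitting $u=v+z$ on $B_{1/3}$ with the following property. Let $y\in B_{1/4}$ and rescale $B_{c_0\varrho(y)}(y)$ to $B_1$. Put $m=\norm{\tau(u)}_{L^1(B_{20})}$ and $a=\norm{\nabla u}_{L^1(B_{20})}+m$. Then the estimates of Theorem \ref{thm:split} hold on $B_1$, and the vector field $\zeta$ with components $\zeta_k=\cL(v)\cdot\partial_kv$ satisfies
\begin{equation}\label{eqn:zeta}
\norm\zeta_{L^1(B_1)}\le Cam .
\end{equation}
\end{lem}

\begin{proof}
Cover $B_{1/3}$ by balls $B_{r_l}(y_l)$, $r_l=c_0\varrho(y_l)$, such that the balls $B_{4r_l}(y_l)$ have bounded overlap. Take a partition of unity $\psi_l$ subordinate to $B_{2r_l}(y_l)$ with $\abs{\nabla^k\psi_l}\le Cr_l^{-k}$. Theorem \ref{thm:split} gives $u=v_l+z_l$ on $B_{2r_l}(y_l)$. Put $v=\sum\psi_lv_l$ and $z=\sum\psi_lz_l$. After the rescaling, boundedly many of these balls meet $B_1$, and they have $r_l\in[\frac12,2]$ and $B_{4r_l}(y_l)\subset B_{20}$. The estimates for $z$ and $\triangle^2u$ follow at once. If $\bar u$ is the mean of $u$ on $B_{20}$, then $\norm{v_l-\bar u}_{W^{4,5/3}}\le Ca$ by the Poincar\'e inequality. The estimate for $v$ follows from $v-\bar u=\sum\psi_l(v_l-\bar u)$.

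Since $\abs{\nabla v}\le Ca\le C$, we have
\begin{equation*}
\begin{split}
\abs{\cL(u)-\cL(v)}\le{}&\abs{\triangle^2z}+C(1+\abs{\nabla^2v})(\abs z+\abs{\nabla z}+\abs{\nabla z}^2)\\
&+C(\abs{\nabla^2z}+\abs{\nabla^2z}^2+\abs{\nabla z}^4).
\end{split}
\end{equation*}
Hence $\norm{\cL(u)-\cL(v)}_{L^1}\le Cm$ by (\ref{eqn:z}) and (\ref{eqn:sob}). Using $(I-P(u))\nabla u=0$, we write
\begin{equation*}
\zeta_k=\big[\tau(u)+P(u)(\cL(v)-\cL(u))\big]\cdot\partial_kv-\cL(v)\cdot(I-P(u))\partial_kz .
\end{equation*}
Now (\ref{eqn:zeta}) follows from $\norm{\nabla v}_{L^\infty}+\norm{\cL(v)}_{L^{5/3}}\le Ca$ and $\norm{\nabla z}_{L^{5/2}}\le Cm$.
\end{proof}

These estimates can be added up over any region that is covered by boundedly many such balls. We shall do so without comment.

\subsection{the bubble tree}
Consider the scales $(x^j,\lambda^j+\lambda^l+\abs{x^j-x^l})$, $1\le j,l\le n$. Along a subsequence, any two of them are equivalent or separated. Their equivalence classes $w=(x_w,\lambda_w)$ are the \emph{vertices}. A vertex which is not one of the $n$ bubbles is a \emph{ghost}, and the rescaled maps have only constant weak limits there. We say that $w'$ lies below $w$ if $\lambda_{w'}/\lambda_w\to0$ and $\abs{x_{w'}-x_w}=O(\lambda_w)$.

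The vertices above a given vertex are totally ordered, and for two vertices $w,w'$ the scale $(x_w,\lambda_w+\lambda_{w'}+\abs{x_w-x_{w'}})$ is again a vertex. So the vertices form a rooted tree, and the centers of distinct children of $w$ are at distance comparable to $\lambda_w$. A ghost has at least two children. Let $n_w$ be the number of bubbles at or below $w$. Then $n_c\le n_w-1$ for each child $c$ of $w$.

If $w$ has children, we call one with the largest $n_c$ its \emph{first child}. In case of a tie we take one with the smallest $\lambda_c$, along a subsequence. Working upwards from the leaves, we choose representatives so that
\begin{equation}\label{eqn:center}
x_w\text{ is the center of the first child of }w .
\end{equation}

Let $\lambda_w'$ be the radius of the parent of $w$, with $\lambda_w'=1$ for the root. Fix a large $R_0$ and put
\begin{equation*}
t_-^w=\lceil\log(R_0\lambda_w)\rceil,\qquad t_+^w=\lfloor\log(\lambda_w'/R_0)\rfloor,\qquad\ell_w=t_+^w-t_-^w .
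\end{equation*}
Then $\ell_w\to\infty$ and $\ell_w\le\abs{t_-^w}$. The \emph{neck of $w$} is the union of the annuli
\begin{equation*}
A_t=\{e^t\le\abs{x-x_w}\le e^{t+1}\},\qquad t\in\mathbb Z,\quad t_-^w\le t\le t_+^w .
\end{equation*}
If $R_0$ is large, then $\frac12\abs{x-x_w}\le\varrho(x)\le2\abs{x-x_w}$ on the neck. On the \emph{body} of $w$, which is the region between its neck and the necks of its children, $\varrho$ is comparable to $\lambda_w$.

\section{decay along a neck}\label{sec:neck}

In this section we fix a vertex $w$, omit it from the notation and assume $x_w=0$. With $A_t^*=A_{t-1}\cup A_t\cup A_{t+1}$, put
\begin{equation*}
m_t=\norm{\tau(u)}_{L^1(A_t^*)},\qquad a_t=e^{-3t}\norm{\nabla u}_{L^1(A_t^*)}+m_t,
\end{equation*}
and let $a_-=a_{t_-}+a_{t_-+1}$ and $a_+=a_{t_+}+a_{t_+-1}$. After rescaling, the estimates of Lemma \ref{lem:global} hold on $A_t$ with $a=a_t$ and $m=m_t$, and with constants independent of $R_0$. Also $\sum_{s\le t}m_s\le C\bm(t)$. By taking $R_0$ large we can make $\max_ta_t$ as small as we wish for large $i$. Otherwise, by Rellich's theorem, there would be a further bubble inside the neck.

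Fix a radial cut-off function $\chi$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_e$, and let $\chi_t(x)=\chi(e^{-t}x)$. The translation flux and the dilation flux are
\begin{equation*}
F_t=\int\chi_t\,\zeta\,dx\in\Real^4,\qquad H_t=\int\chi_t\,x\cdot\zeta\,dx\in\Real .
\end{equation*}
By (\ref{eqn:zeta}),
\begin{equation}\label{eqn:step}
\abs{H_{t+1}-H_t}+e^t\abs{F_{t+1}-F_t}\le C(a_tm_t+a_{t+1}m_{t+1}).
\end{equation}
By (\ref{eqn:noether}), both fluxes depend only on the restriction of $v$ to $A_t$, and
\begin{equation}\label{eqn:F}
e^t\abs{F_t}\le Ca_t^2 .
\end{equation}
Conversely, $H_t$ controls $a_t$.

\begin{lem}\label{lem:green}
For $t_-\le t\le t_+$ we have $a_t\le C(\abs{H_t}^{1/2}+S_t)$, where
\begin{equation*}
S_t=\sum_{s=t_-}^{t_+}e^{-\abs{t-s}}(m_s+a_s^2)+a_-e^{t_--t}+a_+e^{t-t_+}.
\end{equation*}
\end{lem}

\begin{proof}
We may assume $t_-+2\le t\le t_+-2$. Let $c_\pm$ be the mean of $u$ on $A_{t_\pm}$ and put
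\begin{equation*}
\tilde u=\chi_{t_-}c_-+(\chi_{t_+}-\chi_{t_-})u+(1-\chi_{t_+})c_+,\qquad f=\triangle^2\tilde u .
\end{equation*}
Then $\tilde u=c_++\Gamma*f$, and $\tilde u=u$ on $A_t^*$. By (\ref{eqn:v}) and (\ref{eqn:sob}), $\norm f_{L^1(A_s)}$ is at most $C(m_s+a_s^2)$ for $t_-<s<t_+$, and at most $Ca_\pm$ for $s=t_\pm$.

Rescale so that $t=0$. Let $x\in A_0^*$, $y\in A_s$ and $k=1,2$. If $s\le-3$, then $\abs{\nabla^k\Gamma(x-y)-\nabla^k\Gamma(x)}\le Ce^s$. If $s\ge3$, then $\abs{\nabla^k\Gamma(x-y)}\le Ce^{-s}$. For the remaining $s$ we use $\nabla^k\Gamma\in L^{6/5}_{loc}$. With $\alpha=-\frac1{8\pi^2}\int_{B_1}f$ we obtain
\begin{equation*}
\norm{\nabla(u-\alpha\log\abs x)}_{W^{1,6/5}(A_0^*)}\le CS_0 .
\end{equation*}
Hence $a_0\le C(\abs\alpha+S_0)$. By (\ref{eqn:z}), the displayed bound also holds for $v$ on $A_0$.

Now take $Y=\chi x$ in (\ref{eqn:noether}). The terms containing $Q$ are $O(a_0^4)$. The others form a quadratic expression in $\nabla v$ and $\nabla^2v$, whose value at $\alpha\log\abs x$ is
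\begin{equation*}
4\pi^2\abs\alpha^2\int_0^\infty(r\chi''+2\chi')\,dr=-4\pi^2\abs\alpha^2 .
\end{equation*}
Since $\norm{\nabla v}_{W^{1,6}(A_0)}\le Ca_0$ and $a_0^2\le S_0$, H\"older's inequality gives
\begin{equation*}
\big|H_0+4\pi^2\abs\alpha^2\big|\le C(a_0+\abs\alpha)S_0\le C(\abs\alpha+S_0)S_0 .
\end{equation*}
Therefore $\abs\alpha\le C(\abs{H_0}^{1/2}+S_0)$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $R_0$ be large and $h=\abs{H_{t_-}}$. Then for $t_-\le t\le t_+$,
\begin{align}
a_t&\le C\big(h^{1/2}+\bm(t)^{1/2}+a_-e^{t_--t}+a_+e^{t-t_+}\big),\label{eqn:decay1}\\
a_t&\le C\big(h^{1/2}+\bm(t_-)^{1/2}+\bm(t)^{3/4}+e^{t_--t}+e^{(t-t_+)/2}\big).\label{eqn:decay2}
\end{align}
\end{lem}

\begin{proof}
Suppose that $\abs{H_t}^{1/2}+m_t\le W_t$, where $W_s\le e^{\abs{s-t}/2}W_t$ for all $s,t$. We claim that
\begin{equation}\label{eqn:weight}
a_t\le C(W_t+a_-e^{t_--t}+a_+e^{t-t_+}).
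\end{equation}
Let $\varepsilon=\max a_t$. In Lemma \ref{lem:green} estimate $a_s^2\le\varepsilon a_s$, and convolve the resulting inequality with $e^{-3\abs t/4}$. As $e^{-3\abs t/4}*e^{-\abs t}\le Ce^{-3\abs t/4}$, the term containing $\varepsilon$ can be absorbed if $\varepsilon$ is small. This gives (\ref{eqn:weight}) with the exponents $t_--t$ and $t-t_+$ multiplied by $\frac34$. Since $a_s\le1$, it follows that
\begin{equation*}
a_s^2\le C\big(W_s+a_-e^{3(t_--s)/2}+a_+e^{3(s-t_+)/2}\big).
\end{equation*}
Inserting this into Lemma \ref{lem:green} proves the claim.

By (\ref{eqn:step}), $\abs{H_t}\le h+C\bm(t)$. So we may take $W_t=h^{1/2}+C\bm(t)^{1/2}$, and (\ref{eqn:decay1}) follows. Next we insert (\ref{eqn:decay1}) into (\ref{eqn:step}). Since $\sum_{s\ge t_-}e^{t_--s}\bm(s)\le C\bm(t_-)$, we find
\begin{equation*}
\begin{split}
\abs{H_t}&\le h+C\big(h^{1/2}+\bm(t)^{1/2}+e^{t-t_+}\big)\bm(t)+C\bm(t_-)\\
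&\le C\big(h+\bm(t_-)+\bm(t)^{3/2}+e^{t-t_+}\big).
\end{split}
\end{equation*}
A second application of (\ref{eqn:weight}) gives (\ref{eqn:decay2}).
\end{proof}

From now on $R_0$ is fixed. The next lemma describes how the translation flux crosses the neck.

\begin{lem}\label{lem:force}
Let $0<\beta\le1$, and suppose that $\abs{H_{t_-}}+e^{t_-}\abs{F_{t_-}}+\bm(t_+)\le C\beta^3$. Then
\begin{equation*}
e^{t_+}\abs{F_{t_+}}\le C\min\big\{e^\ell\beta^3,\ \beta(a_++\beta)\big\}.
\end{equation*}
\end{lem}

\begin{proof}
By (\ref{eqn:step}), for every $t_*\in[t_-,t_+]$,
\begin{equation}\label{eqn:transport}
e^{t_+}\abs{F_{t_+}}\le e^{t_+}\abs{F_{t_*}}+C\sum_{t\ge t_*}e^{t_+-t}a_tm_t .
\end{equation}
The choice $t_*=t_-$ gives the first bound. Put $A=a_++\beta$. If $e^\ell\le A/\beta^2$, the first bound implies the second. Otherwise let $t_*=t_+-\lfloor\log(A/\beta)\rfloor$, so that $t_*-t_-\ge\log(1/\beta)$. For $t\ge t_*$ we have $e^{t_--t}\le\beta\le Ae^{t-t_+}$, and (\ref{eqn:decay1}) gives $a_t\le CAe^{t-t_+}$. In particular $a_{t_*}\le C\beta$. By (\ref{eqn:F}), the right side of (\ref{eqn:transport}) is at most $C(A/\beta)\beta^2+CA\bm(t_+)\le CA\beta$.
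\end{proof}

\section{flux through the bubble tree}\label{sec:tree}

We denote by $F_w^\pm$ and $H_w^\pm$ the fluxes at the two ends $t_\pm^w$ of the neck of $w$.

\begin{lem}\label{lem:tree}
For every vertex $w$, with $m=\bm(t_-^w)$,
\begin{equation}\label{eqn:induct}
\lambda_w\abs{F_w^-}\le Cm^{3^{1-n_w}},\qquad\abs{H_w^-}\le Cm^{3^{-\lfloor n_w/2\rfloor}},
\end{equation}
and
\begin{equation}\label{eqn:Hsharp}
\abs{H_w^-}\le C\big(m^{2/q_{n_w}}+e^{-\ell_w}\big).
\end{equation}
\end{lem}

\begin{proof}
For large $i$ we have $m\le1$. For a child $c$ of $w$ put $\Psi_c=\lambda_w\abs{F_c^+}$. Subtract from the cut-off function defining $F_w^-$ those defining the $F_c^+$. The difference is supported where $\varrho$ is comparable to $\lambda_w$, and by (\ref{eqn:zeta}) the integral of $\abs\zeta$ over that region is at most $Cm/\lambda_w$. Hence
\begin{equation*}
F_w^-=\sum_cF_c^++O(m/\lambda_w),\qquad H_w^-=\sum_c\big(H_c^++(x_c-x_w)\cdot F_c^+\big)+O(m).
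\end{equation*}
Also $\abs{H_c^+}\le\abs{H_c^-}+Cm$. If $c_1$ is the first child, then (\ref{eqn:center}) yields
\begin{equation}\label{eqn:rec}
\lambda_w\abs{F_w^-}\le Cm+\sum_c\Psi_c,\qquad\abs{H_w^-}\le Cm+\sum_c\abs{H_c^-}+C\sum_{c\ne c_1}\Psi_c .
\end{equation}
This proves (\ref{eqn:induct}) for leaves. Suppose that it holds for the children of $w$. Since $\lfloor n_c/2\rfloor\le n_c-1$, Lemma \ref{lem:force} applies to the neck of $c$ with $\beta=m^{3^{-n_c}}$, and it gives
\begin{equation}\label{eqn:psi}
\Psi_c\le Cm^{3^{-n_c}}.
\end{equation}
All children have $n_c\le n_w-1$, and those other than $c_1$ have $n_c\le\lfloor n_w/2\rfloor$. So (\ref{eqn:induct}) follows from (\ref{eqn:rec}).

If $n_w$ is odd, then (\ref{eqn:Hsharp}) is contained in (\ref{eqn:induct}). Let $n_w=2k$, and put $\beta=m^{3^{-k}}$ and $h=\abs{H_w^-}$. We must show that $h\le C(\beta^2+e^{-\ell_w})$. Every child has $\abs{H_c^-}\le C\beta^3$. If $n_c\le k-1$ for all $c\ne c_1$, then $h\le C\beta^3$ by (\ref{eqn:rec}) and (\ref{eqn:psi}).

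In the remaining case, $w$ is a ghost with exactly two children $c_1,c_2$, each carrying $k$ bubbles. Then $\ell_{c_1}\ge\ell_{c_2}$ by the choice of $c_1$, and
\begin{equation}\label{eqn:ghost}
h\le C(\beta^3+\Psi_{c_2}).
\end{equation}
If $e^{-\ell_{c_2}}\ge\beta$, the first bound of Lemma \ref{lem:force} gives $\Psi_{c_2}\le C\beta^2$, and we are done. So assume $e^{-\ell_{c_j}}\le\beta$ for $j=1,2$. Let $D$ be the ball of radius $e^{t_-^w+3}$ about $x_w$, with the balls of radii $e^{t_+^{c_j}-2}$ about $x_{c_j}$ removed. Put $A=\lambda_w^{-3}\norm{\nabla u}_{L^1(D)}+m$. Then $CA$ bounds the quantity $a_-$ of $w$ and the quantities $a_+$ of $c_1$ and $c_2$. Moreover $A\to0$, because $w$ is a ghost. We claim that
\begin{equation}\label{eqn:liouville}
A\le C\big(h^{1/2}+\beta+e^{-\ell_w}\big).
\end{equation}

If not, then $h^{1/2}+\beta+e^{-\ell_w}=o(A)$ along a subsequence. By (\ref{eqn:decay1}), in each of the three necks adjacent to $w$ we have $a_t/A\le Ce^{-L}+o(1)$ at any fixed distance $L$ from the end at $w$. Let $U_i=A^{-1}(u(x_w+\lambda_w\,\cdot)-\text{const})$, and let $p_j$ be the limit of $(x_{c_j}-x_w)/\lambda_w$. By (\ref{eqn:v}) and (\ref{eqn:sob}), on compact subsets of $\Real^4\setminus\{p_1,p_2\}$ the $U_i$ are bounded in $W^{3,5/4}$, and $\norm{\triangle^2U_i}_{L^1}\le C(m+A^2)/A\to0$. So they subconverge strongly in $W^{1,1}_{loc}$ to a biharmonic function $U$. By the definition of $A$, it is not constant. The bounds on $a_t/A$ and interior estimates show that $\nabla U$ is bounded near $p_1,p_2$ and is $O(\abs x^{-2})$ at infinity. A cut-off argument shows that a Lipschitz biharmonic function in $\Real^4$ has no isolated singularities. Hence $\nabla U=0$ by Liouville's theorem, a contradiction.

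By (\ref{eqn:ghost}), the second bound of Lemma \ref{lem:force} and (\ref{eqn:liouville}),
\begin{equation*}
h\le C\beta\big(h^{1/2}+\beta+e^{-\ell_w}\big).
\end{equation*}
This implies $h\le C(\beta^2+e^{-\ell_w})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a vertex and a large integer $L$. Let $\mathcal A(L)$ be the union of the $A_t$ with $t_-+L\le t\le t_+-L$. We have $q_{n_w}\le q_n$, $\ell\le\abs{t_-}$ and $t_+\le0$. So (\ref{eqn:decay2}) and (\ref{eqn:Hsharp}) give, for $p=1,2$,
\begin{equation}\label{eqn:sum}
\sum_{t=t_-+L}^{t_+-L}a_t^p\le C\Big(\abs{t_-}\bm(t_-)^{p/q_n}+\ell e^{-p\ell/2}+\sum_{t\le-L}\bm(t)^{3p/4}+e^{-L/2}\Big).
\end{equation}
Take $p=2$ in case (a) and $p=1$ in case (b), so that $q=q_n/p$. The first two terms on the right tend to zero as $i\to\infty$. The last two tend to zero as $L\to\infty$, because $3pq/4\ge\frac32$. By Lemma \ref{lem:global},
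\begin{equation*}
\cE(u;\mathcal A(L))\le C\sum a_t^2+C\bm(-L).
\end{equation*}
In case (b) the same lemma gives
\begin{equation*}
\osc_{\mathcal A(L)}u\le\osc_{\mathcal A(L)}v+2\sup_{\mathcal A(L)}\abs z\le C\sum a_t+C\bm(-L)^{1/2}.
\end{equation*}
Hence the energy on $\mathcal A(L)$ in case (a), and the oscillation in case (b), tend to zero as first $i\to\infty$ and then $L\to\infty$.

For fixed $L$, enlarge the body of each ghost by the parts of the adjacent necks that were cut off. There $a\to0$ and $m\to0$ as $i\to\infty$. So the energy, and in case (b) the oscillation, tend to zero on these sets too. If $R$ is large in terms of $L$, then $\cN_i(R)$ is covered by these sets and the annuli $\mathcal A(L)$. Their number is bounded in terms of $n$, and (\ref{eqn:ei}) and (\ref{eqn:noneck}) follow.
\end{proof}

\section{counterexamples}\label{sec:ex}

In this section we prove Theorem \ref{thm:sharp} for the extrinsic functional. We first write down a function $\eta:\Real^4\to\Real^d$ whose fluxes behave as badly as Lemma \ref{lem:tree} allows. It is biharmonic outside $n$ compact sets. We then attach a sphere to each of these sets and bend the target so that $\triangle^2\eta$ is absorbed into the normal direction.

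\subsection{balanced functions}
Let $\mathfrak c$ be the space of conformal Killing fields $Y$ of $\Real^4$. They are quadratic polynomials, and $D_Y=\frac14\dv Y=\partial_1Y_1$ is affine. They satisfy
\begin{equation*}
\triangle^2\partial_Yw=\dv(Y\triangle^2w),\qquad(Y(x)-Y(y))\cdot(x-y)=\tfrac12(D_Y(x)+D_Y(y))\abs{x-y}^2 .
\end{equation*}
The \emph{charge} of $\eta$ on a set $E$ is the linear form $Y\mapsto\int_E\triangle^2\eta\cdot\partial_Y\eta$ on $\mathfrak c$.

\begin{lem}\label{lem:charge}
Let $\eta_0$ be a biharmonic function on a ball $B$ centered at $p$. Let $\eta\in C^\infty(B)$ agree near $\partial B$ with
\begin{equation*}
\eta_1=\alpha\log\abs{x-p}+\beta\,\partial_1\log\abs{x-p}+\eta_0 .
\end{equation*}
Then the charge of $\eta$ on $B$ is
\begin{equation*}
-8\pi^2\big(\alpha\varphi(p)-\beta\,\partial_1\varphi(p)\big),\qquad\text{where }\varphi=\partial_Y\eta_0+\tfrac\alpha2D_Y .
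\end{equation*}
\end{lem}

\begin{proof}
Let $g=\triangle^2\eta$ and $g_1=\triangle^2\eta_1=-8\pi^2(\alpha\delta_p+\beta\partial_1\delta_p)$. Since $\eta-\eta_1$ has compact support, $\eta=\Gamma*g+\eta_0$, and $g$ and $g_1$ act in the same way on biharmonic functions. Symmetrizing the double integral gives
\begin{equation*}
\int g\,\partial_Y(\Gamma*g)=-\frac1{16\pi^2}\int g\int gD_Y=\frac\alpha2\int gD_Y .
\end{equation*}
So the charge is $\int g\varphi$, and $\varphi$ is biharmonic.
\end{proof}

In particular, a function with compact support has total charge zero.

Fix a small $\delta>0$ and let $b>0$ be a parameter tending to zero. Constants may depend on $\delta$, except when $\delta$ is displayed. Put
\begin{equation*}
m=b^{q_n},\qquad f=b^2/4,\qquad k=\lfloor n/2\rfloor,\qquad p_\pm=(\pm1,0,0,0).
\end{equation*}
If $n$ is even, let $k'=k$ and $\lambda_k=b/(\sqrt2\,\delta)$. If $n$ is odd, let $k'=k+1$ and $\lambda_{k+1}=1$. For $1\le j<k'$ define $\lambda_j$ by
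\begin{equation}\label{eqn:scales}
2\delta^4f\lambda_j=(f\lambda_{j+1})^3 .
\end{equation}
Then $\lambda_j/\lambda_{j+1}\to0$ like a power of $b$, and in both cases
\begin{equation}\label{eqn:bottom}
f\lambda_1\le Cm .
\end{equation}

Let $\psi$ be a radial cut-off function with $\psi=1$ on $B_{1/4}$ and $\psi=0$ outside $B_{1/2}$. Put
\begin{equation*}
\psi_j^\pm(x)=\psi((x-p_\pm)/\lambda_j),\qquad K_j^\pm=\{\lambda_j/4\le\abs{x-p_\pm}\le\lambda_j/2\}.
\end{equation*}
There will be $n$ \emph{sites} $\nu=(p_\nu,\lambda_\nu)$, each with a \emph{core} $K_\nu$. They are $(p_\pm,\lambda_j)$ with core $K_j^\pm$ for $1\le j\le k$, and, if $n$ is odd, $(0,1)$ with core $K_{k+1}^+\cup K_{k+1}^-\cup\{\frac14\le\abs x\le\frac12\}$. The components of $\eta$ are as follows.

(1) For each $1\le j<k'$ and each sign, with $X=x-p_\pm$, we take the two functions
\begin{gather*}
(\psi_{j+1}^\pm-\psi_j^\pm)\Big(\pm\delta\sqrt{2\lambda_j/\lambda_{j+1}}\,\log\frac{\abs X}{\lambda_{j+1}}+\frac{\delta X_1}{\lambda_{j+1}}\Big),\\
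(\psi_{j+1}^\pm-\psi_j^\pm)\Big(\delta\lambda_j\,\partial_1\log\abs X+\frac{\delta X_1}{\lambda_{j+1}}\Big).
\end{gather*}
By Lemma \ref{lem:charge} and (\ref{eqn:scales}), their charges on $K_j^\pm$ are
\begin{equation*}
\mp8\pi^2fY_1(p_\pm)-8\pi^2\delta^2\frac{\lambda_j}{\lambda_{j+1}}D_Y(p_\pm)\qquad\text{and}\qquad8\pi^2\delta^2\frac{\lambda_j}{\lambda_{j+1}}D_Y(p_\pm).
\end{equation*}
So the pair has charge $\mp8\pi^2fY_1(p_\pm)$ on $K_j^\pm$, and the opposite charge on $K_{j+1}^\pm$.

(2) If $n$ is even, we add the two functions
\begin{gather*}
\eta^0=(1-\psi_k^+-\psi_k^-)\,\frac b2\log\big(\abs{x-p_+}\abs{x-p_-}\big),\\
\eta^1=(1-\psi_k^+-\psi_k^-)\,\frac b{\sqrt2}\,\partial_1\log\frac{\abs{x-p_+}}{\abs{x-p_-}} .
\end{gather*}
By Lemma \ref{lem:charge}, their charges on $K_k^\pm$ are $\pi^2b^2(\mp Y_1-D_Y)(p_\pm)$ and $\pi^2b^2(\mp Y_1+D_Y)(p_\pm)$. The sum is again $\mp8\pi^2fY_1(p_\pm)$.

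(3) If $n$ is odd, we add $\eta^0=(1-\psi)\,b\log\abs x$. Its charge is
\begin{equation*}
-4\pi^2b^2D_Y(0)=-8\pi^2f\big(Y_1(p_+)-Y_1(p_-)\big).
\end{equation*}

Thus $\triangle^2\eta=\sum_\nu g_\nu$, where $g_\nu$ is supported in $K_\nu$. The charges cancel on all cores except those of the sites of radius $\lambda_1$. In the rescaled coordinate $(x-p_\nu)/\lambda_\nu$, every $C^l$ norm of $\eta$ on $K_\nu$ is at most $C_l\delta$ for small $b$. In the same coordinate the remaining charges are $O(f\lambda_1)=O(m)$, by (\ref{eqn:bottom}).

The elements of $\mathfrak c$ are linearly independent on every open set. So we can choose $1$-forms $Z_\nu$ supported in $K_\nu$ such that
\begin{equation}\label{eqn:balanced}
\int(Z_\nu-g_\nu\cdot d\eta)(Y)\,dx=0\quad\text{for all }Y\in\mathfrak c,\qquad\abs{\nabla^lZ_\nu}\le C_lm\lambda_\nu^{-5-l}.
\end{equation}

\subsection{the spheres}
Let $\omega:\Real^4\to S^4\subset\Real^5$ be the inverse stereographic projection. The next lemma holds for each of the three functionals, with target $S^4$.

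\begin{lem}\label{lem:sphere}
Let $Z$ be a smooth $1$-form supported in $B_2$, sufficiently small in $C^1$, with $\int Z(Y)\,dx=0$ for all $Y\in\mathfrak c$. Then there is a diffeomorphism $\sigma$ of $S^4$ such that $\norm{\sigma-\mathrm{id}}_{C^4}\le C\norm Z_{C^1}$ and
\begin{equation*}
\tau(\sigma\circ\omega)\cdot d(\sigma\circ\omega)=Z .
\end{equation*}
The higher derivatives of $\sigma$ are bounded in terms of those of $Z$.
\end{lem}

\begin{proof}
The Paneitz operator $\mathsf P=\triangle^2-2\triangle$ of $S^4$ satisfies
\begin{equation}\label{eqn:paneitz}
\triangle^2(\sigma\circ\omega)=16(1+\abs x^2)^{-4}(\mathsf P\sigma)\circ\omega .
\end{equation}
So on $S^4$ our functional becomes $I(\sigma)=\frac12\int\big(\sigma\cdot\mathsf P\sigma-W(d\sigma)\big)$, where $W$ is $0$, $\abs{d\sigma}^4$ or $\abs{d\sigma^Td\sigma}^2$. It is invariant under M\"obius transformations of the domain. Hence $\mathcal F(\sigma)=\operatorname{grad}I(\sigma)\cdot d\sigma$ is always $L^2$-orthogonal to $\mathfrak c$. By rotational symmetry $\mathcal F(\mathrm{id})=0$. The linearization of $\mathcal F$ at the identity is the Jacobi operator, which is elliptic and self-adjoint. We show that its kernel is $\mathfrak c$.

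Let $s$ be the trace-free part of the vector of logarithms of the singular values of $d\sigma$. Then $W=\det(d\sigma)\big(W(\mathrm{id})+c\abs s^2+O(\abs s^3)\big)$, with $c=0$, $16$ or $8$ respectively. The integral of $\det d\sigma$ is constant, and $\mathsf Px=24x$. So the second variation of $I$ in the direction of a tangent field $\xi$ is
\begin{equation*}
\int\xi\cdot\mathsf P\xi-24\abs\xi^2-c\abs{S\xi}^2,
\end{equation*}
where $S\xi$ is the trace-free symmetric part of $\nabla\xi$. We have
\begin{gather*}
-\triangle\xi=\nabla^*\nabla\xi+\xi+2(\dv\xi)x,\\
\int\abs{S\xi}^2=\int\tfrac12\big(\abs{\nabla\xi}^2-3\abs\xi^2\big)+\tfrac14(\dv\xi)^2 .
\end{gather*}
Let $\Lambda=l(l+3)$, $l\ge1$. The divergence-free eigenfields have $\nabla^*\nabla\xi=(\Lambda-1)\xi$. The gradient eigenfields have $\nabla^*\nabla\xi=(\Lambda-3)\xi$ and $\int(\dv\xi)^2=\Lambda\int\abs\xi^2$. These fields diagonalize the second variation, with the respective eigenvalues
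\begin{equation*}
(\Lambda-4)\big(\Lambda+6-\tfrac c2\big)\qquad\text{and}\qquad(\Lambda-4)\big(\Lambda+6-\tfrac{3c}4\big).
\end{equation*}
They vanish only for $l=1$, and the corresponding fields span $\mathfrak c$.

Therefore $\xi\mapsto\mathcal F(\exp\xi)$ is a local diffeomorphism from $C^{4,1/2}\cap\mathfrak c^\perp$ to $C^{0,1/2}\cap\mathfrak c^\perp$. The higher bounds follow from Schauder estimates.
\end{proof}

By (\ref{eqn:balanced}), if $\delta$ is small we can apply the lemma at each site. We obtain maps $\Sigma_\nu(x)=\sigma_\nu\circ\omega((x-p_\nu)/\lambda_\nu)$ such that
\begin{equation}\label{eqn:carrier}
\tau(\Sigma_\nu)\cdot d\Sigma_\nu=Z_\nu-g_\nu\cdot d\eta .
\end{equation}
Let $V_\nu$ be the field tangent to $S^4$ along $\Sigma_\nu$ with $V_\nu\cdot d\Sigma_\nu=Z_\nu$. It is supported in $K_\nu$, and $\abs{V_\nu}\le Cm\lambda_\nu^{-4}$.

\subsection{the target}
Let $\mathcal C$ be a smooth embedded closed plane curve. We parametrize it by arc length $\theta$ and assume that it is straight for $\abs\theta\le1$. Then $\mathcal C^d$ contains the flat cube $[-1,1]^d$. On $\{\abs x\le2/m\}$ we have $\abs\eta\le C\delta<\frac12$, and we regard $\eta$ as a map into this cube. All components except $\eta^0$ remain in $[-\frac12,\frac12]$ on the whole of $\Real^4$.

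We modify $\eta^0$ far away. On $\{1/m\le\abs x\le2/m\}$ we interpolate between $\eta^0$ and $b\log\abs x$, which creates a bi-tension of size $O(m\abs x^{-4})$. For $\abs x\ge2/m$ we use $\mathcal C(\theta(\log\abs x))$, where $\theta(0)=0$, $\theta'=\sqrt{G(\theta)}$ and $G$ is a positive function on $\mathcal C$ to be chosen. With $t=\log\abs x$, a radial map $y$ satisfies $\abs x^4\triangle^2y=y_{tttt}-4y_{tt}$, and
\begin{equation*}
(y_{tttt}-4y_{tt})\cdot y_t=\big(y_t\cdot y_{ttt}-\tfrac12\abs{y_{tt}}^2-2\abs{y_t}^2\big)_t .
\end{equation*}
Hence, if $\kappa$ is the curvature of $\mathcal C$, the bi-tension of our map has length
\begin{equation*}
\abs x^{-4}\Big|\frac d{d\theta}\big(\Theta(G)-2G\big)\Big|,\qquad\Theta(G)=\tfrac12GG''-\tfrac18G'^2-\tfrac32\kappa^2G^2 .
\end{equation*}
Put $G_0=b^2$ and $G_{l+1}=b^2+\frac12\Theta(G_l)$. By induction, $G_l=b^2$ on $[-1,1]$, and $G_{l+1}-G_l=O(b^{2l+4})$ with all derivatives. Also $\Theta(G_l)-2G_l=2(G_{l+1}-G_l)-2b^2$. We take $G=G_{q_n}$. Then $\theta(t)=bt$ for $\abs t\le1/b$, so the pieces fit together, and the bi-tension is $O(b^2m\abs x^{-4})$. We still write $\eta$ for the resulting map $\Real^4\to\mathcal C^d$.

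By (\ref{eqn:paneitz}), $\kappa_\nu=\Sigma_\nu\cdot\triangle^2\Sigma_\nu$ is positive and comparable to $\lambda_\nu^{-4}$ on $K_\nu$. Define smooth functions on $S^4$, supported in $\Sigma_\nu(K_\nu)$, by
\begin{equation*}
h_\nu\circ\Sigma_\nu=-g_\nu/\kappa_\nu,\qquad c_\nu\circ\Sigma_\nu=-g_\nu\cdot\eta/\kappa_\nu .
\end{equation*}
Let $\vartheta$ be a cut-off function on $\mathcal C^d$ which is supported in $(-1,1)^d$ and equals $1$ on $[-\frac12,\frac12]^d$. For $(y,p)\in\mathcal C^d\times S^4$ put
\begin{equation*}
R_\nu(y,p)=1+\vartheta(y)\big(y\cdot h_\nu(p)-c_\nu(p)\big).
\end{equation*}
These functions are close to $1$, and they are bounded in every $C^l$ uniformly in $b$. Let
\begin{equation*}
N_b=\big\{\big(y,(R_\nu(y,p_\nu')\,p_\nu')_\nu\big):\ y\in\mathcal C^d,\ p_\nu'\in S^4\big\},\qquad U=\big(\eta,(\Sigma_\nu)_\nu\big).
\end{equation*}
Since $R_\nu(\eta,\Sigma_\nu)\equiv1$, the map $U$ takes values in $N_b$.

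If $x$ lies in no core, then $N_b$ agrees with $\mathcal C^d\times(S^4)^n$ near $U(x)$. There $\tau(\Sigma_\nu)=0$ by (\ref{eqn:carrier}), and $\tau(U)$ consists of the two errors found above. Now let $x\in K_\nu$. The vector $\mathbf n$ with component $-h_\nu$ along the cube and component $\Sigma_\nu-\nabla_pR_\nu$ in the $\nu$-th copy of $\Real^5$ is normal to $N_b$. Differentiating $R_\nu(\eta,\Sigma_\nu)=1$ gives $\kappa_\nu\nabla_pR_\nu\cdot d\Sigma_\nu=g_\nu\cdot d\eta$. The component of $\triangle^2U-\kappa_\nu\mathbf n$ along the cube is $g_\nu+\kappa_\nu h_\nu=0$. Its component in the $\nu$-th copy of $\Real^5$ is $\tau(\Sigma_\nu)+\kappa_\nu\nabla_pR_\nu$, which equals $V_\nu$ by (\ref{eqn:carrier}). Its other components are normal to $N_b$. Hence $\abs{\tau(U)}\le\abs{V_\nu}$ on $K_\nu$. Altogether, for $T\le b^{-2}$,
\begin{equation}\label{eqn:tauU}
\norm{\tau(U)}_{L^1(B_{e^T})}\le Cm,\qquad\norm{\tau(U)}_{L^\infty}\le Cm\lambda_1^{-4}.
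\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp} in the extrinsic case]
There are $c>0$ and $s_i\to0$ with $\mu(s_i)\ge cL_i^{-q}$, where $L_i=\log(1/s_i)$. For a small fixed $\epsilon>0$ take $b=b_i=\epsilon L_i^{-q/q_n}$, so that $m=\epsilon^{q_n}L_i^{-q}$. Define $T_i$ by $(\lambda_1e^{-T_i})^4=s_i$. As $\lambda_1$ is comparable to a power of $b$, we have $T_i/L_i\to\frac14$, and thus $T_i\le b_i^{-2}$. Put $u_i(x)=U(e^{T_i}x)$ on $B_1$. By (\ref{eqn:tauU}),
\begin{equation*}
\norm{\tau(u_i)}_{L^1}\le Cm,\qquad\norm{\tau(u_i)}_{L^\infty}\le Cm/s_i .
\end{equation*}
This gives (\ref{eqn:orlicz}). If $\epsilon$ is small, the concavity of $\mu$ also gives
\begin{equation*}
M_{\tau(u_i)}(s)\le Cm\min\{1,s/s_i\}\le\mu(s_i)\min\{1,s/s_i\}\le\mu(s).
\end{equation*}

From the formulas for $\eta$ and $\Sigma_\nu$ we see that $\cE(u_i;B_1)\le C(1+b_i^2T_i)\le C$, and that a subsequence converges smoothly to a constant away from $0$. Along a further subsequence each site gives a bubble, because $\sigma_\nu$ is close to the identity. At any scale separated from all sites, every component has only constant limits, since the coefficients of the logarithms tend to zero. So there are exactly $n$ bubbles.

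For fixed $R$ and large $i$, the region $\cN_i(R)$ contains the annulus $\{2e^{-T_i}/m\le\abs x<1/R\}$. Its logarithmic length is $(1+o(1))T_i$, and on it $\theta'=(1+o(1))b_i$ and $\theta''=o(b_i)$. If $q=q_n/2$, the energy of $u_i$ on this annulus is at least a fixed multiple of $b_i^2T_i$, which tends to $\epsilon^2/4$. So (\ref{eqn:ei}) fails. If $q=q_n$, then $\theta$ sweeps out an interval of length $(1+o(1))b_iT_i\to\epsilon/4$. So (\ref{eqn:noneck}) fails.

It remains to replace the targets $N_{b_i}$ by a single one. Along a subsequence, the functions $R_{\nu,i}$ defining them converge smoothly to some $R_{\nu,\infty}$. Add one more factor $\mathcal C$, with coordinate $\theta_*$. Take bump functions $\vartheta_i(\theta_*)$ with disjoint supports in $(0,1)$, such that $\vartheta_i=1$ near $2^{-i}$. Pass to a subsequence that converges so fast that
\begin{equation*}
R_{\nu,\infty}+\sum_i\vartheta_i(\theta_*)\,(R_{\nu,i}-R_{\nu,\infty})
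\end{equation*}
converges in every $C^l$. These sums define a smooth closed manifold $N$, which near $\theta_*=2^{-i}$ is the product of $N_{b_i}$ and a straight segment. The maps $(u_i,2^{-i})$ into $N$ have the same bi-tension fields as the $u_i$. This completes the proof.
\end{proof}

\section{intrinsic biharmonic maps}\label{sec:intrinsic}

Sections \ref{sec:pre}--\ref{sec:tree} and Lemma \ref{lem:sphere} already cover the two intrinsic functionals. To prove Theorem \ref{thm:sharp} for them, we only have to change the construction of the target.

We regard the function $\eta$ of Section \ref{sec:ex} as a map into a flat torus, without any modification at infinity. We take $\Sigma_\nu$ from (\ref{eqn:carrier}) for the functional in question, and we add the maps $\Sigma_\nu'(x)=\omega((x-p_\nu)/(2\lambda_\nu))$, which have zero bi-tension. Then $U=(\eta,(\Sigma_\nu)_\nu,(\Sigma'_\nu)_\nu)$ maps into the Riemannian product $(N_0,g_0)$ of the torus and $2n$ spheres. We embed $N_0$ isometrically into a Euclidean space. By (\ref{eqn:carrier}), the bi-tension field of $U$ is
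\begin{equation*}
\tau_0=\sum_\nu(V_\nu+E_\nu),
\end{equation*}
where $E_\nu$ is supported in $K_\nu$ and $E_\nu\cdot dU=0$. We shall remove $E_\nu$ by a conformal change of the metric.

Let $g=e^{2\varphi}g_0$, where $\varphi$ and $d\varphi$ vanish on the image of $U$. Consider a variation $U_t$ with initial velocity $\xi$. The formula for the connection of a conformal metric gives
\begin{equation*}
\nabla^g_k\partial_lU_t=\nabla_k\partial_lU_t-t\,(\partial_kU\cdot\partial_lU)\,\nabla_\xi\nabla\varphi+O(t^2),\qquad\varphi(U_t)=O(t^2).
\end{equation*}
Hence the bi-tension field $\tau$ with respect to $g$ satisfies
\begin{equation}\label{eqn:conf}
\tau\cdot\xi=\tau_0\cdot\xi-\nabla^2\varphi(\xi,W).
\end{equation}
Here $W=\abs{dU}^2\sum_k\nabla_k\partial_kU$ in the Laplace case, and $W=\sum_{k,l}(\partial_kU\cdot\partial_lU)\nabla_k\partial_lU$ in the Hessian case.

On $K_\nu$ put $\pi\xi=\xi-dU(d\Sigma_\nu^{-1}\xi_\nu)$, where $\xi_\nu$ is the component of $\xi$ in the sphere of $\Sigma_\nu$. The kernel of $\pi$ is the image of $dU$. We claim that $w=\pi W$ satisfies $\abs w\ge c\lambda_\nu^{-4}$ on $K_\nu$. In the rescaled coordinate, the first and second derivatives of $U$ on $K_\nu$ differ by $O(\delta)+o(1)$ from those of the conformal map $(\omega,\omega')$, where $\omega'(x)=\omega(x/2)$. For this map, $W$ is in both cases a positive multiple of the tension field, which is
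\begin{equation*}
4\Big(d\omega\Big(\frac x{1+\abs x^2}\Big),\ d\omega'\Big(\frac x{4+\abs x^2}\Big)\Big).
\end{equation*}
This vector is not tangent to the image when $x\ne0$. As the rescaled core is a fixed compact set not containing $0$, the claim holds for small $\delta$ and $b$.

Define a symmetric bilinear form on the ambient space, depending on $x\in K_\nu$, by
\begin{equation*}
\mathsf A_\nu=\frac{E_\nu\otimes w+w\otimes E_\nu}{\abs w^2}-\frac{(E_\nu\cdot w)\,w\otimes w}{\abs w^4}.
\end{equation*}
Then $\mathsf A_\nu(\pi\xi,w)=E_\nu\cdot\pi\xi=E_\nu\cdot\xi$. For $y\in N_0$ let $x=\Sigma_\nu^{-1}(y_\nu)$, and put
\begin{equation*}
\varphi_\nu(y)=\tfrac12\mathsf A_\nu(x)\big(y-U(x),\,y-U(x)\big)\quad\text{if }y_\nu\in\Sigma_\nu(K_\nu),
\end{equation*}
and $\varphi_\nu(y)=0$ otherwise. The function $\varphi=\sum\varphi_\nu$ is bounded in every $C^l$ uniformly in $b$. Since each $\Sigma_\nu$ is injective, $\varphi$ and $d\varphi$ vanish on the image of $U$, and $\nabla^2\varphi=\mathsf A_\nu(\pi\,\cdot,\pi\,\cdot)$ along $U|_{K_\nu}$. By (\ref{eqn:conf}), $\tau=\sum V_\nu$. So (\ref{eqn:tauU}) holds.

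We now choose $b_i$, $T_i$ and $u_i$ as in Section \ref{sec:ex}. The functions $\varphi_i$ are merged into a single smooth function $\varphi(y,\theta_*)$ in the same way as the $R_{\nu,i}$. We give $N_0\times S^1$ the metric $e^{2\varphi}g_0+d\theta_*^2$ and embed it isometrically by Nash's theorem. The embedding does not affect $\tau$, and in any embedding $\abs{\nabla^2u}^2+\abs{\nabla u}^4$ is comparable to $\abs{\nabla^udu}^2+\abs{du}^4$. Since $\eta^0=b\log\abs x+O(b\abs x^{-2})$ at infinity, the energy and the oscillation on the outer neck are estimated as before. This finishes the proof of Theorem \ref{thm:sharp}.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Theorem \ref{thm:split}]
\emph{Step 1: a majorant.} Put
\begin{equation*}
\phi(s)=\min\big\{m,\ \varepsilon_0(1+\log^+\tfrac1s)^{-\gamma}\big\}.
\end{equation*}
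Then $M_{\tau(u)}\le\phi$ and $m\le\varepsilon_0$. We have $\phi(s')\le C(s'/s)^{1/8}\phi(s)$ for $s'\ge s$. Moreover, for $s\le\abs{B_4}$,
\begin{equation}\label{eqn:hardy}
\int_0^s\phi(s')^2\frac{ds'}{s'}\le C\phi(s)^2+\int_0^\infty\min\{\phi(s),\varepsilon_0/l\}^2dl\le C\varepsilon_0\phi(s).
\end{equation}
For $h\ge0$ supported in $B_4$, let $J_kh=\abs x^{-k}*h$ for $k=1,2,3$, and let
\begin{equation*}
\cP(h)=\big(J_1h\,J_3h+(J_2h)^2+(J_1h)^4\big)1_{B_4}.
\end{equation*}
Let $f^*$ denote the decreasing rearrangement of $f$, and $f^{**}(s)=M_f(s)/s$. O'Neil's inequality \cite{ON} states that $(f*g)^{**}(s)\le\int_s^\infty f^{**}g^{**}$. If $M_h\le A\phi$, it gives $(J_kh)^*(s)\le CAs^{-k/4}\phi(s)$. By the Hardy--Littlewood rearrangement inequality and (\ref{eqn:hardy}),
\begin{equation}\label{eqn:closed}
M_h\le A\phi\quad\Longrightarrow\quad M_{\cP(h)}\le C(A^2+A^4)\,\varepsilon_0\,\phi .
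\end{equation}

Let $C_1$ be a constant to be fixed in Step 2. Put $h_0=\abs{\tau(u)}1_{B_4}$ and $h_{l+1}=h_0+C_1\cP(h_l)$. This sequence is increasing. If $\varepsilon_0$ is small, then $M_{h_l}\le2\phi$ for all $l$ by (\ref{eqn:closed}). The limit $h$ therefore satisfies
\begin{equation*}
h=\abs{\tau(u)}+C_1\cP(h)\quad\text{on }B_4,\qquad M_h\le2\phi .
\end{equation*}

\emph{Step 2: a first splitting.} Let $g=\min\{1,h/\abs{\triangle^2u}\}\triangle^2u$ on $B_4$, and let $w=u-\Gamma*g$. Since $g$ is bounded, $w\in W^{4,p}(B_4)$ for all $p<\infty$. As $\abs{\nabla^k(\Gamma*g)}\le CJ_kh$,
\begin{equation*}
\cG(u)\le C\big(\cG(w)+\cP(h)+h'\big),\qquad h'=\abs{\nabla w}J_3h+\abs{\nabla^3w}J_1h .
\end{equation*}
We have $\abs{\triangle^2w}=(\abs{\triangle^2u}-h)^+$. So if $C_1$ is large, (\ref{eqn:growth}) gives
\begin{equation}\label{eqn:w}
\abs{\triangle^2w}\le C(\cG(w)+h')\le C\sum_{k=1}^3V_k\abs{\nabla^{4-k}w},
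\end{equation}
where $V_1=\abs{\nabla w}+J_1h$, $V_2=\abs{\nabla^2w}$ and $V_3=\abs{\nabla w}^3+J_3h$. We have $\int\cP(h)\le C\varepsilon_0m$ and $\norm{J_kh}_{L^{4/k,\infty}}\le Cm$. Hence $\norm{V_k}_{L^{4/k,\infty}(B_4)}\le C\varepsilon_0^{1/4}$.

Let $p=\frac54$, so that $3p<4$. We use H\"older's inequality in Lorentz spaces and the embedding $W^{k,p}\subset L^{4p/(4-kp),p}$ (see \cite{ON}), followed by interpolation. On every ball $B_r(y)\subset B_4$ this gives
\begin{equation*}
\norm{V_k\nabla^{4-k}w}_{L^p(B_r(y))}\le C\varepsilon_0^{1/4}\big(\norm{\nabla^4w}_{L^p(B_r(y))}+r^{-19/5}\norm{\nabla w}_{L^1(B_r(y))}\big).
\end{equation*}
By (\ref{eqn:w}) and the interior $L^p$ estimate for $\triangle^2$,
\begin{equation*}
r^{19/5}\norm{\nabla^4w}_{L^p(B_{r/2}(y))}\le C\varepsilon_0^{1/4}r^{19/5}\norm{\nabla^4w}_{L^p(B_r(y))}+C\norm{\nabla w}_{L^1(B_4)}.
\end{equation*}
For small $\varepsilon_0$, the first term on the right is absorbed by the usual covering argument \cite[Section 2.8]{Simon}. We conclude that
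\begin{equation*}
\norm{\nabla w}_{W^{3,5/4}(B_3)}\le C\norm{\nabla w}_{L^1(B_4)}\le Ca .
\end{equation*}

\emph{Step 3: the final splitting.} On $B_3$, the Sobolev embedding gives
\begin{equation*}
\norm{\nabla w}_{L^{20}}+\norm{\nabla^2w}_{L^{10/3}}+\norm{\nabla^3w}_{L^{20/11}}\le Ca .
\end{equation*}
Hence $\norm{\cG(w)}_{L^{5/3}(B_3)}\le Ca^2$. Since $\norm{J_3h}_{L^{5/4}(B_3)}+\norm{J_1h}_{L^3(B_3)}\le Cm$, we also get $\norm{h'}_{L^{9/8}(B_3)}\le Cm$. So the restriction of $h'$ to $B_3$ satisfies
\begin{equation*}
M_{h'}(s)\le Cm\min\{s,1\}^{1/9}\le C\phi(s).
\end{equation*}
By (\ref{eqn:w}), $\abs{\triangle^2u}\le h+Ch'+C\cG(w)$. Therefore we can write $\triangle^2u=g_1+g_2$ on $B_3$, with
\begin{equation*}
M_{g_1}\le C\phi,\qquad\norm{g_2}_{L^{5/3}}\le Ca^2 .
\end{equation*}
Extend $g_1$ by zero, and put $z=\Gamma*g_1$ and $v=u-z$. Then $\norm{g_1}_{L^1}\le Cm$, and $\nabla^k\Gamma\in L^{5/4}_{loc}$ for $k\le3$. Together with (\ref{eqn:closed}), this gives (\ref{eqn:z}). Since $\triangle^2v=g_2$ and $\norm{\nabla v}_{L^1(B_3)}\le Ca$, the interior estimate gives (\ref{eqn:v}). Finally, if $\gamma=2$, the rearrangement inequality yields
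\begin{equation*}
\norm z_{L^\infty(B_2)}\le Cm+C\int_0^1\phi(s)\frac{ds}s\le Cm+C\int_0^\infty\min\{m,\varepsilon_0/l^2\}\,dl\le C\sqrt m .\qedhere
\end{equation*}
\end{proof}

\end{document}
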